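\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\bK}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\kk}{\Bbbk}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
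\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\rt}{\mathsf r}
\newcommand{\lt}{\mathsf l}

\title[Actions on Kirchberg algebras and Brauer trees]{Finite group actions on
Kirchberg algebras, Brauer trees and matrix problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the classification of outer actions of a finite group $G$ on
stable Kirchberg algebras, within the equivariant bootstrap class and with
finitely generated equivariant $K$--theory, is tame precisely when the order of
$G$ is square--free. For any $G$ and any prime $p$ whose square does not divide
$|G|$, we list all actions whose $K$--groups are finite $p$--groups. The list is
given in terms of closed curves in planes punctured at the vertices of Brauer
trees. The number of actions with $K$--theory of size at most $N$ is
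polynomially bounded if $|G|$ is square--free, and is at least $N^{c\log N}$
otherwise.
\end{abstract}

\maketitle

\section{Introduction and historical remarks}

Let $G$ be a finite group. Can the outer actions of $G$ on Kirchberg algebras be
listed, in the way one lists finitely generated abelian groups? For the trivial
group, the Kirchberg--Phillips theorem does exactly this for stable algebras in
the bootstrap class with finitely generated $K$--theory.

To make the question precise, let an \emph{action} mean a pointwise outer action
of $G$ on a stable Kirchberg algebra $A$ which belongs to the equivariant
bootstrap class $\fB^G$, that is, which is $\KK^G$--equivalent to an action on a
type~I algebra. Actions are taken up to cocycle conjugacy. We say that $A$ is
\emph{of finite type}, \emph{$K$--finite} or \emph{$p$--primary} if the groups
$K_*(A\rtimes H)$, for all cyclic subgroups $H\le G$, are finitely generated,
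finite, or finite $p$--groups, respectively. The \emph{size} of a $K$--finite
action is
$$
\|A\|=\prod_{H\le G\ \mathrm{cyclic}}\bigl|K_*(A\rtimes H)\bigr|.
$$

Izumi classified the actions with the Rokhlin property \cite{Izumi}. Gabe and
Szab\'o proved that cocycle conjugacy of arbitrary actions is the same as
$\KK^G$--equivalence \cite{GS}. This completes the analytic part of the
classification. As they point out, the algebraic part, which asks for the
$\KK^G$--equivalence classes themselves, is largely unsolved. The closest
results on it are the following.
\begin{itemize}
\item For $G$ of prime order, K\"ohler found a complete invariant \cite{Koehler}.
It is a module over a certain non--commutative ring.
\item Meyer gave a presentation of this ring and described the modules for which
$K_*(A)$ is a cyclic group \cite{Meyer}. Already this case involves ten families
of examples.
\item Meyer and Nadareishvili treated all finite groups after inverting $|G|$
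\cite{MN1}. Recently they proved a universal coefficient theorem for cyclic
groups of square--free order \cite{MN2}.
\end{itemize}
A complete invariant need not lead to a list, since its possible values may be
as hard to classify as pairs of matrices. So there are two questions. For which
groups is the classification of actions tame? And what is the list in these
cases?

Our answer uses the following data. Let $p$ be a prime with $p^2\nmid|G|$ and
$\kk=\overline{\FF}_p$. For each conjugacy class of elements $s\in G$ of order
prime to $p$, put
$$
Z_s=C_G(s)/\langle s\rangle .
$$
A $p$--block of $Z_s$ either consists of one character $\chi$ of defect zero, or
has a Brauer tree, which comes with an embedding into the plane. For each $s$
and each such tree, remove the vertices of the tree from its plane. Let $\bS_p$
be the disjoint union of these surfaces. We regard the points at infinity as
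punctures too.

A \emph{closed curve} is a free homotopy class of oriented loops in $\bS_p$
which is not a proper power. An \emph{arc} is a homotopy class of oriented paths
from a puncture to a puncture. In both cases self--intersections are allowed,
and classes which can be deformed into a small neighbourhood of a puncture are
excluded. The Frobenius map $\Fr$ sends $s$ to $s^p$ and acts on character values
by raising roots of unity of order prime to $p$ to their $p$-th powers. It
permutes the planar trees, and hence the closed curves and arcs. On $\kk$ it
acts by $\lambda\mapsto\lambda^p$.

\medskip\noindent
\textbf{Result A} (Theorem \ref{T:A}). Let $G$ be any finite group with
$p^2\nmid|G|$. Every $p$--primary action is uniquely a direct sum, in $\KK^G$, of
indecomposable ones. These correspond bijectively to the $\Fr$--orbits of the
following data:
\begin{itemize}
\item triples $(\gamma,m,\lambda)$, where $\gamma$ is a closed curve on $\bS_p$,
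$m\ge1$ and $\lambda\in\kk^*$;
\item quadruples $(s,\chi,i,n)$, where $\chi$ is an irreducible character of
$Z_s$ of defect zero, $i\in\ZZ/2$ and $n\ge1$.
\end{itemize}

\medskip\noindent
\textbf{Result B} (Theorem \ref{T:B}). Let $|G|$ be square--free, with $G$ not
necessarily abelian. Then Result A lists all $K$--finite actions. An action of
finite type has a similar normal form at each prime, in which arcs and the value
$n=\infty$ are also allowed. We determine which families of local normal forms
occur. The actions with a given family are parametrized by a finite set of ideal
classes, which we do not compute further.

\medskip\noindent
\textbf{Result C} (Theorem \ref{T:C}). Let $a_G(N)$ be the number of $K$--finite
actions of size at most $N$. If $|G|$ is square--free, then $a_G(N)$ is bounded
by a polynomial in $N$. Otherwise $a_G(N)\ge N^{c\log N}$ for some $c>0$ and all
large $N$. The actions which give this lower bound are built from arbitrary pairs
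of matrices over a finite field. This is the sense in which the problem is tame
in the first case and wild in the second.

\medskip
We first translate actions into modules over a ring $\Lambda$, using K\"ohler's
theorem and Brauer induction. The main step is to find the $p$--adic structure of
$\Lambda$ without computing its generators and relations. The ring carries a
unimodular trace form with denominator $|G|$. If $p^2\nmid|G|$, this forces it
to contain the radical of a hereditary overorder. The idea comes from
Jacobinski's treatment of blocks of defect one \cite{Jacobinski}, and the orders
obtained are graph orders as in \cite{KR}. We then identify the graph with a cone
over the Brauer trees. Finally, we describe modules by their resolutions over the
overorder and by gluing data along the conductor. This is the method of triples
of Burban and Drozd \cite{BD1,BD2}, and it leads to a bunch of chains
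\cite{Bondarenko}. Modules over related rings are classified in \cite{BT}, and
the translation of strings and bands into curves is familiar from \cite{HKK}.

\section{Generalities on equivariant Kasparov theory}

\subsection{Notation}
We use the following standard facts, see \cite{DA}. The category $\KK^G$ is tensor
triangulated and idempotent complete, with $\Sigma^2\cong\mathrm{id}$ and
$\KK^G(\CC,\CC)=R(G)$. Induction is left and right adjoint to restriction, and
the Mackey and projection formulas hold. We write
$$
K^H_*(X)=\KK^G_*\bigl(C(G/H),X\bigr)\cong K_*(X\rtimes H).
$$
Let $\cT^G$ be the thick subcategory generated by all $C(G/H)$. Its objects are
dualizable, it is closed under duals and tensor products, and its morphism groups
are finitely generated.

\begin{theorem}\label{T:known} The following statements hold.
\begin{enumerate}
\item $\fB^G$ is the localizing subcategory generated by the algebras $C(G/H)$
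with $H$ cyclic \cite{MN1}.
\item Actions correspond bijectively to isomorphism classes of objects of $\fB^G$
\cite[Theorem A]{GS}, \cite[Theorem 2.1]{Meyer}.
\end{enumerate}
\end{theorem}

Given a prime $p$, let $\OO$ be the ring of Witt vectors of
$\kk=\overline{\FF}_p$, let $\Fr$ be its Frobenius automorphism, and let
$\bK=\OO[1/p]$. We fix an embedding $\overline\QQ\to\overline\bK$, so that
characters take values in $\overline\bK$.

\subsection{Groups of prime order}
Let $P$ have order $p$ and let $D$ be the mapping cone of the unital embedding
$\CC\to C(P)$. Put $B=\CC\oplus C(P)\oplus D$ and
$\fK=\KK^P_*(B,B)^{\mathrm{op}}$. The three summands define idempotents
$1_0,1_1,1_2\in\fK$. Let $\nu(x)=1+x+\dots+x^{p-1}$.

\begin{theorem}[K\"ohler \cite{Koehler}, Meyer {\cite[Section 5]{Meyer}}]
\label{T:Koehler}
The ring $\fK$ is a free abelian group of finite rank. It is generated by the
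orthogonal idempotents $1_j$ and by elements $\alpha_{jk}\in1_j\fK1_k$ for
$j\ne k$. The defining relations are $\alpha_{jk}\alpha_{kl}=0$ for distinct
$j,k,l$, and
\begin{gather*}
\alpha_{01}\alpha_{10}=\nu(1_0-\alpha_{02}\alpha_{20}),\qquad
\alpha_{10}\alpha_{01}=\nu(1_1-\alpha_{12}\alpha_{21}),\\
p\cdot1_2=\nu(1_2-\alpha_{20}\alpha_{02})+\nu(1_2-\alpha_{21}\alpha_{12}),
\end{gather*}
with $\nu$ evaluated in the rings $1_j\fK1_j$. For every $Y\in\KK^P$, the graded
module $M=\KK^P_*(B,Y)$ has projective dimension at most one. It is \emph{exact}:
$\ker\alpha_{jk}=\operatorname{im}\alpha_{kl}$ in $M_k=1_kM$ for distinct $j,k,l$.
\end{theorem}

\begin{corollary}\label{C:Koehler} In this notation:
\begin{enumerate}
\item $p\cdot1_2$ lies in the ideal generated by $1_0$ and $1_1$;
\item the ring $\fK/\fK1_1\fK$ is torsion free;
\item a finitely generated exact $\fK\otimes\OO$--module with $M_1=0$ is zero.
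\end{enumerate}
\end{corollary}

\begin{proof}
(1) Modulo this ideal the last relation reads $p\cdot1_2=2p\cdot1_2$.

(2) In the quotient, $\zeta=1-\alpha_{02}\alpha_{20}-\alpha_{20}\alpha_{02}$ is
central and the relations reduce to $\nu(\zeta)=0$. So the quotient is spanned over
the cyclotomic ring $\ZZ[\zeta]$ by $1_0,1_2,\alpha_{02},\alpha_{20}$. It maps
onto the ring of $2\times2$ matrices over $\ZZ[\zeta]$ which are triangular
modulo $1-\zeta$. This ring is free of rank four, so the map is bijective.

(3) By exactness, $x=\alpha_{02}\alpha_{20}$ is bijective on $M_0$. There we also
have $\nu(1-x)=0$, and $\nu(1-x)\equiv x^{p-1}$ modulo $p$. Hence $M_0=pM_0$. Thus
$M_0=0$, and $M_2\cong M_0$.
\end{proof}

\subsection{The trace form}
Let $\tau:R(G)\to\ZZ$ be the multiplicity of the trivial representation. For an
endomorphism $f$ of an object of $\cT^G$ put $t(f)=\tau(\tr f)$, where
$\tr f\in R(G)$ is the categorical trace. The first part of the next lemma is a
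form of Anderson duality for equivariant $K$--theory. The second rests on a
Lefschetz formula, compare \cite{DEM}.

\begin{lemma}\label{L:trace}
Let $X\in\cT^G$ and $E=\KK^G(X,X)$.
\begin{enumerate}
\item The symmetric form $(f,f')\mapsto t(ff')$ is unimodular on $E$ modulo torsion.
\item Suppose $p^2\nmid|G|$. If $f\in E\otimes\bK$ and $f^n\to0$, then $t(f)\in\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I_\QQ$ be the universal UHF algebra and $I_{\QQ/\ZZ}$ the cone of
$\CC\to I_\QQ$, both with trivial action. For $V\in\{\QQ,\QQ/\ZZ\}$ we have
$\KK^G(\CC,I_V)=R(G)\otimes V$. Composition followed by $\tau$ gives natural maps
$$
\KK^G(\CC,Y\otimes I_V)\longrightarrow\Hom\bigl(\KK^G(Y,\CC),V\bigr).
$$
Both sides are homological in $Y$, because $V$ is injective. For $Y=C(G/H)$ the map
is induced by the pairing
$(a,b)\mapsto\tau(\Ind_H^G ab)=\langle ab,1\rangle_H$ on $R(H)$, which is
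unimodular. For $Y=\Sigma C(G/H)$ both sides vanish. So the maps are bijective for
all $Y\in\cT^G$. Passing to the kernels of the maps induced by $\QQ\to\QQ/\ZZ$, we
get
$$
\KK^G(\CC,Y)/\mathrm{torsion}\cong\Hom\bigl(\KK^G(Y,\CC),\ZZ\bigr).
$$
For $Y=X^\vee\otimes X$ this is the assertion.

(2) For $g\in G$ let $H=\langle g\rangle$ and
$\Phi^g(Y)=K^H_*(Y)\otimes_{R(H)}\overline\bK$, where $R(H)$ acts on
$\overline\bK$ by evaluation at $g$. This functor on $\KK^H$ is homological, and it
kills objects induced from proper subgroups. Hence the product map
$\Phi^g(Y)\otimes\Phi^g(Y')\to\Phi^g(Y\otimes Y')$ is bijective for
$Y=C(H/H')$, and so for all $Y\in\cT^H$. Thus $\Phi^g$ is a symmetric monoidal
functor from $\cT^G$ to super vector spaces. It preserves traces, which gives
$$
|G|\cdot t(f)=\sum_{g\in G}\operatorname{str}\Phi^g(f).
$$
If $f^n\to0$, then all eigenvalues of $\Phi^g(f)$ have positive valuation. So
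$|G|\,t(f)$ is an element of $\bK$ of positive valuation, that is, it lies in
$p\OO$. Since $p^2\nmid|G|$, we get $t(f)\in\OO$.
\end{proof}

\section{Main construction}

Let $H\le G$ be cyclic and let $q$ be a prime such that $q$ divides $|H|$ and
$q^2\nmid|G|$. Denote by $D_{H,q}$ the algebra $D$ for the quotient of $H$ of order
$q$, viewed as an $H$--algebra.

\begin{definition}
Let $T$ be the direct sum of the algebras $C(G/H)$ with $H$ cyclic, of the algebras
$\Ind_H^GD_{H,q}$, and of the suspensions of all of these. We put
$$
\Lambda=\KK^G(T,T)^{\mathrm{op}},\qquad F(X)=\KK^G(T,X).
$$
\end{definition}

The ring $\Lambda$ is finitely generated as an abelian group, and $\Sigma$ induces
an autoequivalence of its module category. The triangle defining $D$ shows that
$F(X)$ is finitely generated, finite, or a finite $p$--group if and only if $X$ is
of finite type, $K$--finite, or $p$--primary. It also shows that
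$|F(X)|\le\|X\|^c$, where $c$ depends only on $G$.

\begin{proposition}\label{P:modules}
Every finitely generated $\Lambda$--module $M$ with $\pd M\le1$ is isomorphic to
$F(X)$ for an object $X\in\fB^G$, which is unique up to isomorphism.
\end{proposition}

\begin{proof}
A projective resolution of $M$ has the form $F(T_1)\to F(T_0)$ for a morphism
$d:T_1\to T_0$ between summands of powers of $T$. Let $Y$ be the cone of $d$. Since
$T\cong\Sigma T$, the map $F(\Sigma d)$ is injective too, and hence $F(Y)\cong M$.
If $F(X)\cong M$, we obtain a morphism $T_0\to X$ which annihilates $d$. It factors
through a morphism $Y\to X$ which $F$ makes invertible. Its cone is zero by Theorem
\ref{T:known}(1).
\end{proof}

\emph{From now until the end of Section \ref{S:matrix} we fix a prime $p$ with
$p^2\nmid|G|$.} A cyclic subgroup is written as $H=L\times P$, where $p\nmid|L|$ and
$|P|\in\{1,p\}$.

For $U\le G$, let $\cS(U)\subset\KK^U$ consist of the finite direct sums of the
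algebras $C(U/H)$ and $\Ind_H^UD_{H,p}$, with $H\le U$ cyclic, and of their
suspensions. The restriction of $D_{H,p}$ to $H'\le H$ is $D_{H',p}$ if $p$ divides
$|H'|$, and is a sum of copies of $\Sigma\CC$ otherwise. By the Mackey formula,
induction and restriction therefore preserve the categories $\cS(U)$.

Let $\cA(U)$ be obtained from $\cS(U)$ by tensoring the morphism groups with $\OO$
and splitting idempotents. This is a Krull--Schmidt category. Corollary
\ref{C:Koehler}(1), applied to the primes $q\ne p$, shows that the remaining summands
of $T$ become objects of $\cA(G)$ over $\OO$. Hence $\cA(G)$ is equivalent to the
category of finitely generated projective modules over
$\Lambda_\OO=\Lambda\otimes\OO$.

Call an object of $\cA(U)$ \emph{regular} if it is a summand of a sum of algebras
$C(U/L)$ and $\Sigma C(U/L)$, with $L$ cyclic of order prime to $p$. For such $L$,
the ring $R(L)\otimes\OO$ is the ring of functions $L\to\OO$. Let $\delta_s$ be the
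characteristic function of $s\in L$, and put
$E_s=\Ind_{\langle s\rangle}^G(\delta_s\CC)\in\cA(G)$.

\begin{lemma}\label{L:regular}
Every indecomposable regular object of $\cA(G)$ is a summand of some $E_s$ or
$\Sigma E_s$. We have $\End(E_s)\cong\OO Z_s$ and $\Hom(E_s,\Sigma E_{s'})=0$.
Moreover, $\Hom(E_s,E_{s'})=0$ unless $s$ and $s'$ are conjugate.
\end{lemma}

\begin{proof}
In $R(L)\otimes\OO$ we have
$\Ind_{\langle s\rangle}^L\delta_s=[L:\langle s\rangle]\,\delta_s$. So $\delta_s\CC$
is a summand of $\Ind_{\langle s\rangle}^L(\delta_s\CC)$, which gives the first
claim. Odd $\KK$--groups between algebras $C(G/L)$ vanish. In the Mackey formula for
$\Hom(E_s,E_{s'})$, the double coset of $x$ contributes $\OO$ if $s=xs'x^{-1}$, and
zero otherwise. For $s=s'$ the resulting basis consists of the right translations of
$G/\langle s\rangle$ by the elements of $Z_s$.
\end{proof}

Suppose $H=L\times P$ with $|P|=p$. Put $C_L=\bigoplus_{L'\le L}C(L/L')$. The summands
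of $C_L\otimes B$ and their suspensions generate $\cS(H)$, and the exterior product
gives
\begin{equation}\label{E:Kuenneth}
\KK^H_*(C_L\otimes B,C_L\otimes B)\cong\KK^L(C_L,C_L)\otimes\KK^P_*(B,B).
\end{equation}
For the summands $\CC$ and $C(P)$ of $B$ this follows from
$R(L'\times P')=R(L')\otimes R(P')$. For $D$ it then follows from the five lemma,
since $\KK^L(C_L,C_L)$ is free abelian.

\begin{lemma}\label{L:torsion} Let $X,Y\in\cA(G)$.
\begin{enumerate}
\item $\Hom(X,Y)$ is torsion free, and so is its quotient by the morphisms which
factor through regular objects.
\item If $Y\ne0$, then there is a non--zero morphism from a regular object to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction and restriction preserve regular objects. So both adjunctions respect
the subgroups of morphisms which factor through such objects. Applying them in turn,
we reduce to a cyclic group $H$ and to $X,Y\in\{\CC,D_{H,p}\}$, up to suspension. If
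$P=1$, then $\Hom(X,Y)$ is $R(H)\otimes\OO$ or zero, and the quotient vanishes. If
$|P|=p$, then by (\ref{E:Kuenneth}) the two groups are direct summands of
$R(L)\otimes\fK\otimes\OO$ and $R(L)\otimes(\fK/\fK1_1\fK)\otimes\OO$. Now apply
Corollary \ref{C:Koehler}(2).

(2) Suppose there is no such morphism. For $H=L\times P$ with $|P|=p$, the
$\fK\otimes\OO$--module $M=\Hom_*(\Ind_H^GB,Y)$ is a summand of
$\KK_*^P(B,Y'\rtimes L)\otimes\OO$ for some $Y'\in\cS(G)$, by the Green--Julg theorem.
So it is exact. Since $M_1=\Hom_*(C(G/L),Y)=0$, Corollary \ref{C:Koehler}(3) gives
$M=0$. Thus all morphisms from objects of $\cS(G)$ to $Y$ vanish, and $Y=0$.
\end{proof}

\begin{proposition}\label{P:pd}
For every $X\in\KK^G$, the $\Lambda_\OO$--module $F(X)\otimes\OO$ has projective
dimension at most one.
\end{proposition}

\begin{proof}
For $Y\in\KK^U$ consider the $\cA(U)$--module $F_U(Y)=\KK^U(-,Y)\otimes\OO$. We have
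to show that $\pd F_G(X)\le1$.

First let $H=L\times P$ be cyclic. By Lemma \ref{L:regular} for the group $L$, the ring
$\KK^L(C_L,C_L)\otimes\OO$ is a product of matrix algebras over $\OO$. If $P=1$, this
gives $\pd F_H(Y)\le1$. If $|P|=p$, then by (\ref{E:Kuenneth}) the projective dimension
of $F_H(Y)$ may be computed over $\fK\otimes\OO$. As $\fK$--modules,
$$
\KK^H_*(C_L\otimes B,Y)\cong\bigoplus_{L'\le L}\KK^P_*(B,Y\rtimes L').
$$
So $\pd F_H(Y)\le1$ by Theorem \ref{T:Koehler}.

Composition with $\Res:\cA(G)\to\cA(H)$ is an exact functor from $\cA(H)$--modules to
$\cA(G)$--modules. It sends $F_H(Y)$ to $F_G(\Ind_H^GY)$, and in particular preserves
projectives. Hence $\pd F_G(\Ind_H^GY)\le1$.

All $p$--elementary subgroups of $G$ are cyclic. By Brauer's theorem
\cite[Theorem 18]{Serre}, some integer $m$ prime to $p$ is a sum of virtual characters
induced from cyclic subgroups $H_j$. So $m\cdot\mathrm{id}_\CC$ factors through
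$\bigoplus_jC(G/H_j)$. Tensoring with $X$, we see that $F_G(X)$ is a summand of
$\bigoplus_jF_G(\Ind_{H_j}^G\Res X)$.
\end{proof}

\section{The hereditary overorder and the conductor}

We recall some facts from \cite[\S39]{Reiner}. Every $\OO$--order $\Delta$ in a
semisimple $\bK$--algebra lies in a hereditary order $\Gamma$ with
$\rad\Delta\subseteq\rad\Gamma$. Suppose $\Gamma$ is basic, with radical $J$ and
primitive orthogonal idempotents $e_h$ of sum $1$. Put $N_h=\Gamma e_h$. Then
$\bK\otimes N_h$ is simple, and the non--zero submodules of $N_h$ are the $J^nN_h$. We
have $JN_h\cong N_{\sigma h}$ for a permutation $\sigma$, whose orbits correspond to
the simple factors of $\bK\otimes\Gamma$. Every finitely generated $\Gamma$--module is
a direct sum of modules $N_h/J^nN_h$ with $1\le n\le\infty$, where $J^\infty=0$.

\begin{theorem}\label{T:conductor}
The ring $\Lambda_\OO$ is Morita equivalent to the product of an order $\Lambda'$ and of
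copies of $\OO$, one for each triple $(s,\chi,i)$ as in Result A. There are a basic
hereditary order $\Gamma$ with $\Gamma/J=\kk^{\cH}$ and a fixed point free involution
$\iota$ of the finite set $\cH$ such that
\begin{equation}\label{E:glue}
\Lambda'=\bigl\{x\in\Gamma\ \big|\ \bar x_h=\bar x_{\iota h}\ \text{for all }h\in\cH\bigr\},
\end{equation}
where $\bar x$ is the class of $x$ in $\kk^\cH$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the basic algebra of $\Lambda_\OO$, realized as a corner of it. By Lemmas
\ref{L:torsion} and \ref{L:trace}, it is a free $\OO$--module, self--dual for the form
$t(xy)$.

\smallskip\noindent\underline{Step 1}. Let $x$ lie in the radical of $\bK\otimes\Delta$.
For all $y$ and all $c\in\bK$, the element $cxy$ is nilpotent, so $c\,t(xy)\in\OO$. Hence
$t(xy)=0$ for all $y$, and $x=0$. Thus $\bK\otimes\Delta$ is semisimple.

Call its simple factors \emph{vertices}. An object of $\cA(G)$ \emph{meets} a vertex if the
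corresponding projective module has a non--zero component there over $\bK$. A vertex is
\emph{regular} if some regular object meets it, and \emph{singular} otherwise. We claim:
\begin{equation}\label{E:meet}
\parbox{0.8\textwidth}{every indecomposable object of $\cA(G)$ meets a regular vertex, and it
is regular if it meets no singular vertex.}
\end{equation}
The first part follows from Lemma \ref{L:torsion}. If $Y$ meets only regular vertices, then
some $p^n\cdot\mathrm{id}_Y$ factors through a regular object. By Lemma \ref{L:torsion}(1),
so does $\mathrm{id}_Y$.

\smallskip\noindent\underline{Step 2}. Choose a hereditary order $\Gamma\supseteq\Delta$ whose
radical $J$ contains $\rad\Delta$. If $x\in J$ and $y\in\Delta$, then $(xy)^n\to0$. So
$t(xy)\in\OO$ by Lemma \ref{L:trace}(2). Self--duality gives $x\in\Delta$. Thus $J$ is a
topologically nilpotent ideal of $\Delta$, and
$$
J=\rad\Gamma=\rad\Delta .
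$$

\smallskip\noindent\underline{Step 3}. Write $1$ as a sum of primitive orthogonal idempotents
of $\Delta$, and let $e$ be one of them. Its simple module $S_e=\Delta e/Je$ is
one--dimensional. The lattice $\Delta e$ is dual to $e\Delta$, which has a unique maximal
submodule. Hence the socle of $(\bK\otimes\Delta e)/\Delta e$ is $S_e$. The module
$\Gamma e/\Delta e$ is killed by $J$, so it is $0$ or $S_e$. It follows that
$(\Gamma/J)e=e(\Gamma/J)e$, and that this semisimple algebra is $\kk$ or $\kk\times\kk$. In
particular, $\Gamma$ is basic.

In the second case, $e=e_h+e_{\iota h}$ for two primitive idempotents of $\Gamma$, and
$\bK\otimes\Delta e$ has length two.

In the first case, $\Delta e=N_h$ for some $h$. This lattice is the radical of a copy of
$N_{\sigma^{-1}h}$. The quotient must be $S_e$, so $\sigma h=h$ and $e$ is central. The object
corresponding to $e$ meets only one vertex, so it is regular by (\ref{E:meet}). By Lemma
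\ref{L:regular} it comes, up to suspension, from a projective $\OO Z_s$--module which is simple
over $\bK$. These are exactly the indecomposable projectives in blocks of defect zero (see the
beginning of the next section), and their endomorphism ring is $\OO$. Removing these factors
from $\Delta$ and $\Gamma$ leaves (\ref{E:glue}).
\end{proof}

Thus $J$ is the conductor of $\Lambda'\subset\Gamma$. The indecomposable projective
$\Lambda'$--modules are the modules $\Lambda'(e_h+e_{\iota h})$. We call them \emph{edges}, and
call the elements of $\cH$ \emph{half--edges}. The vertex of $h$ is its $\sigma$--orbit. The
$N_h$ are pairwise non--isomorphic, indecomposable, non--projective $\Lambda'$--modules, and
there are exact sequences
\begin{equation}\label{E:syzygy}
0\longrightarrow N_{\sigma\iota h}\longrightarrow\Lambda'(e_h+e_{\iota h})\longrightarrow
N_h\longrightarrow0 .
\end{equation}
The $N_h$ are characterized as the indecomposable summands of radicals of projective
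$\Lambda'$--modules. Therefore $\Sigma$ and $\Fr$ act on $\cH$, and they commute with $\sigma$
and $\iota$.

\section{Brauer trees and the surface $\bS_p$}

We use the following facts about a finite group $Z$ with $p^2\nmid|Z|$, see
\cite[Chapter VII]{Feit} and \cite{Green}. A block of $\OO Z$ of defect zero is a matrix algebra
over $\OO$. For any other block, its simple $\bK Z$--modules have dimension prime to $p$ and are
the vertices of a tree. The edges of the tree are the indecomposable projective modules of the
block. Over $\bK$, each of them is the direct sum of its two ends. The lattices in a vertex form
a chain, and the successive quotients give the cyclic order of the edges at this vertex. This
defines the embedding into the plane.

The next lemma is an instance of an observation of Heller \cite{Heller}.

\begin{lemma}\label{L:three}
We have $(\sigma\iota)^3=\Sigma$ on $\cH$.
\end{lemma}

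\begin{proof}
Let $N\subseteq\Lambda$ be the preimage of $\rad(\Lambda/p\Lambda)$. Then
$N\otimes\OO=\rad\Lambda_\OO$ has every $N_h$ as a summand, under the Morita equivalence. Choose
a presentation $F(T_1)\to F(T_0)\to N\to0$ and an exact triangle
$T_1\to T_0\to Y\to\Sigma T_1$. We get an exact sequence
\begin{equation}\label{E:Heller}
0\to\Sigma N\to F(\Sigma Y)\to F(T_1)\to F(T_0)\to N\to0 .
\end{equation}
It shows that $F(\Sigma Y)\otimes\OO$ is torsion free. By Proposition \ref{P:pd}, this module has
a projective resolution of length one. Over a self--dual order, every extension of a lattice by
a projective module splits. Hence $F(\Sigma Y)\otimes\OO$ is projective.

An endomorphism $u$ of $N$ lifts to the presentation, and then to the triangle. So it extends to
an endomorphism of (\ref{E:Heller}) which is $\Sigma u$ on the left. By linearity, the same holds
for all endomorphisms of $N\otimes\OO$. Taking for $u$ a projection onto $N_h$, we see that the
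third syzygy of $N_h$ is stably isomorphic to $\Sigma N_h$. Now compare with (\ref{E:syzygy}).
\end{proof}

A finite set with a permutation $\sigma$ and a fixed point free involution $\iota$ defines a cell
decomposition of a closed oriented surface. Its vertices, edges and faces are the orbits of
$\sigma$, $\iota$ and $\sigma\iota$.

\begin{theorem}\label{T:surface} The following statements hold.
\begin{enumerate}
\item The set $\cH/\Sigma$ defines a disjoint union of triangulated spheres, one for each Brauer
tree of each group $Z_s$. The triangulation consists of the tree and of edges joining its corners
to one further vertex. Removing all vertices gives $\bS_p$.
\item There is a subset $\cH^+$, stable under $\sigma$, $\iota\Sigma$ and $\Fr$, such that
$\cH=\cH^+\sqcup\Sigma\cH^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{L:regular}, $\Sigma$ fixes no regular vertex, and modulo $\Sigma$ the regular
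vertices and edges of $\Lambda'$ form the disjoint union of the Brauer trees. Applying
$\Hom(E_s,-)$ to the chains $J^nN_h$ shows that $\sigma$ induces the usual cyclic orders. By
(\ref{E:meet}), every other edge joins a regular vertex to a singular one.

It follows that $\Sigma$ acts freely on $\cH$ and that the quotient graph has no loops. So
$\iota$ and $\sigma\iota$ have no fixed points on $\cH/\Sigma$. By Lemma \ref{L:three}, all faces
are triangles. Singular vertices are never adjacent, and a forest has no closed walk of length
three. Hence each triangle has exactly one singular vertex and exactly one regular side.

The regular sides of two adjacent triangles have a common vertex. So each component of the
surface contains exactly one Brauer tree. If this tree has $e$ edges, then the component has $2e$
faces, $3e$ edges, $e+1$ regular vertices, and some number $r\ge1$ of singular vertices. Its Euler
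characteristic is $1+r$. Therefore $r=1$ and the component is a sphere.

(2) The permutations $\sigma$ and $\iota'=\iota\Sigma$ of $\cH$ satisfy $(\sigma\iota')^3=1$. They
define a double cover of the surface in (1), which can be branched only over singular vertices. A
double cover of a sphere with at most one branch point is trivial. Choosing a sheet over each
sphere gives a set $\cH^+$ with all the required properties, except possibly stability under $\Fr$.

Each regular vertex has one lift which is met by some $E_s$. Colour the vertex black if this lift
lies in $\cH^+$, and white otherwise. Since $\iota$ interchanges the sheets, adjacent vertices of a
tree get different colours. So the two sheets correspond to the two proper colourings of the tree.
We have $\Fr(E_s)=E_{s^p}$, and $\Fr$ acts on $\OO Z_s$ through the coefficients. Thus $\Fr$ acts
on the trees as described in the introduction, and it remains to find an invariant colouring.

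If there is none, then some power of $\Fr$ maps a tree to itself and interchanges its colours. An
automorphism of a finite tree without fixed vertices reverses an edge. The ends $\chi,\chi'$ of this
edge then have the same degree. This degree is prime to $p$, while $p$ divides $\chi(1)+\chi'(1)$.
So $p=2$. In this case $|Z_s|$ is twice an odd number, so $Z_s$ has a unique linear character $\eta$
of order two. The block has just two irreducible characters, and it contains $\eta\chi$. As
$\chi(1)$ is odd, $\det(\eta\chi)=\eta\det\chi$. Hence $\chi'=\eta\chi$, and exactly one of
$\det\chi$ and $\det\chi'$ has odd order. This property is preserved by $\Fr$, a contradiction.
\end{proof}

\section{The matrix problem: strings and bands}\label{S:matrix}

\subsection{Bunches of chains}
We use the terminology of \cite{BD2}. A \emph{bunch of chains} is a family of pairs
$(\mathfrak E_j,\mathfrak F_j)$ of disjoint totally ordered sets of labels, together with a partial
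matching $\sim$ of all the labels. We write $x-y$ if one of $x,y$ lies in $\mathfrak E_j$ and the other
in $\mathfrak F_j$.

A \emph{representation} consists of a finite matrix over $\kk$ for each $j$. Its rows and columns are
divided into stripes labelled by $\mathfrak E_j$ and $\mathfrak F_j$, and matched labels have stripes
of equal size. Isomorphisms are given by block triangular changes of bases whose diagonal blocks at
matched labels agree.

A \emph{word} is a finite or cyclic sequence of labels, linked alternately by $\sim$ and $-$. A matched
label at an end of a finite word must be linked by $\sim$. A finite word defines a \emph{string}: take
one basis vector for each letter, and an entry $1$ for each link $-$. A non--periodic cyclic word, an
integer $m\ge1$ and a scalar $\lambda\in\kk^*$ define a \emph{band}: take $\kk^m$ for each letter, and
for the links $-$ take invertible blocks whose monodromy along the word is the Jordan block of size $m$
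with eigenvalue $\lambda$.

\begin{theorem}[{\cite{Bondarenko}; see also \cite{BD2}}]\label{T:bunch}
Strings and bands are indecomposable, and every representation is uniquely a direct sum of them. The only
isomorphisms between them come from rotating a cyclic word and from reversing a word. Reversal replaces
$\lambda$ by $\lambda^{-1}$.
\end{theorem}

\subsection{Modules of projective dimension one}
For a closed curve $\gamma$, let $|\gamma|$ be the length of the reduced closed path which represents it
in the graph dual to the triangulation.

\begin{theorem}\label{T:curves}
The indecomposable finitely generated $\Lambda'$--modules with $\pd\le1$ are in bijection with the arcs
on $\bS_p$ and the triples $(\gamma,m,\lambda)$. Arcs give modules of infinite length. The module
$M(\gamma,m,\lambda)$ has length $m|\gamma|$. The bijection can be chosen to commute with $\Fr$.
\end{theorem}

\begin{proof}
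\underline{Step 1}. By (\ref{E:glue}), a finitely generated projective $\Lambda'$--module $Q$ is the same
as a projective $\Gamma$--module $\widetilde Q$ together with isomorphisms
$$
\theta_h:e_h(\widetilde Q/J\widetilde Q)\longrightarrow e_{\iota h}(\widetilde Q/J\widetilde Q),
\qquad\theta_{\iota h}=\theta_h^{-1}.
$$
Here $Q$ is the preimage in $\widetilde Q$ of the sum of their graphs. Morphisms are the $\Gamma$--linear
maps which commute with $\theta$. This condition is empty for maps with image in the radical.

A module with $\pd\le1$ is determined by its minimal resolution $Q_1\to Q_0$. Its isomorphism class is
therefore the isomorphism class of a triple $(d,\theta^0,\theta^1)$, where
$d:\widetilde Q_1\to J\widetilde Q_0$ is an injective $\Gamma$--linear map and $\theta^i$ are gluing
isomorphisms for $\widetilde Q_i$.

\smallskip\noindent\underline{Step 2}. The complex $d$ is the minimal resolution of a $\Gamma$--module.
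Hence it is a direct sum of complexes
$$
X(h,n)=\bigl(J^nN_h\hookrightarrow N_h\bigr),\qquad1\le n\le\infty .
$$
Give the top of $N_h$ the label $(h,n,0)$. If $n<\infty$, fix an isomorphism $J^nN_h\cong N_{\sigma^nh}$ and
give the top of this module the label $(\sigma^nh,n,1)$.

A non--zero morphism $X(h,n)\to X(h',n')$ is an isomorphism $N_h\to J^aN_{h'}$ with $a+n\ge n'$. It is
non--zero on the tops in degree $0$ exactly when $a=0$, and in degree $1$ exactly when $a+n=n'<\infty$. So
the maps induced on the tops are the following.
\begin{itemize}
\item An endomorphism of $X(h,n)$ acts on its tops by one and the same arbitrary scalar. Indeed, it is the
sum of an element of $\OO$ and a non--invertible map.
\item For $n>n'$ there is an arbitrary map from $(h,n,0)$ to $(h,n',0)$, with zero in degree $1$.
\item For $n<n'<\infty$ there is an arbitrary map from $(h,n,1)$ to $(h,n',1)$, with zero in degree $0$.
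\end{itemize}
Consequently the gluing matrices are representations of a bunch of chains. For each edge $\{h,\iota h\}$
and each $i\in\{0,1\}$, the two chains consist of the labels $(h,n,i)$ and $(\iota h,n,i)$. The matching is
$(h,n,0)\sim(\sigma^nh,n,1)$, and only the labels $(h,\infty,0)$ are unmatched. Our modules correspond,
compatibly with direct sums, to the representations in which all matrices are invertible.

By Theorem \ref{T:bunch}, the indecomposable ones are all the bands, and those strings which have at least
two letters and begin and end with unmatched labels. Any other string has a zero row or column.

\smallskip\noindent\underline{Step 3}. Put $\rt=\sigma$ and $\lt=\iota\sigma^{-1}\iota$. Both preserve
$\cH^+$. The words in question are concatenations of pieces
$$
(h,n,0)\sim(\sigma^nh,n,1)-(\iota\sigma^nh,n',1)\sim(\sigma^{-n'}\iota\sigma^nh,n',0)-
$$
after which the next letter has the half--edge $\lt^{n'}\rt^nh$. A finite word has in addition one unmatched
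letter at each end.

Consider the directed graph on $\cH$ with arrows $h\to\rt h$ and $h\to\lt h$. Cyclic words are the closed
paths in this graph which use both kinds of arrows. Finite words are the paths, infinite in both
directions, which use only $\lt$ in the distant past and only $\rt$ in the distant future. Reversing a word
reverses the path and applies $\iota$ to it, so it interchanges $\cH^+$ and $\Sigma\cH^+$. Thus words up to
reversal are the same as such paths in $\cH^+\cong\cH/\Sigma$.

View $h\in\cH/\Sigma$ as the dual edge which crosses it, directed so that the vertex of $h$ lies on the
right. With the appropriate orientation, $\rt$ and $\lt$ are the right and left turns in the dual trivalent
graph. So our paths are reduced paths in this graph, which is a deformation retract of $\bS_p$. Reduced
closed paths, up to rotation, are the non--trivial free homotopy classes of loops. Those which turn in one
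direction only go around a puncture. Hence non--periodic cyclic words correspond to closed curves.

In the universal cover the dual graph is a tree. An ordered pair of distinct ideal vertices determines a
unique reduced path which starts by turning left around the first and ends by turning right around the
second. Hence finite words correspond to arcs.

\smallskip\noindent\underline{Step 4}. For a string, $d$ has summands $X(h,\infty)$, so the module has
infinite length. For a band, the cokernel of $d$ has length $m|\gamma|$. The modules $\widetilde Q_0/Q_0$ and
$\widetilde Q_1/Q_1$ then have equal lengths, so $M(\gamma,m,\lambda)$ has length $m|\gamma|$ too.

The Frobenius twist takes $X(h,n)$ to a complex isomorphic to $X(\Fr h,n)$. It raises the entries of the
gluing matrices to the $p$-th power, up to non--zero factors which depend only on the labels. So it acts on
strings through its action on arcs, and it takes $M(\gamma,m,\lambda)$ to
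$M(\Fr\gamma,m,c_\gamma\lambda^p)$ for certain $c_\gamma\in\kk^*$. The orbits of $\Fr$ on curves are finite,
so the equations $u_{\Fr\gamma}=c_\gamma u_\gamma^p$ have a solution in $\kk^*$. Replacing $\lambda$ by
$u_\gamma\lambda$ makes all $c_\gamma$ equal to $1$.
\end{proof}

Call a \emph{normal form at $p$} a finite $\Fr$--invariant multiset of arcs, triples $(\gamma,m,\lambda)$ and
quadruples $(s,\chi,i,n)$ with $1\le n\le\infty$.

\begin{corollary}\label{C:descent}
Finitely generated $\Lambda\otimes\ZZ_p$--modules with $\pd\le1$ correspond bijectively to normal forms at
$p$, and direct sums correspond to unions. The module is finite if and only if its normal form contains no
arcs and no quadruples with $n=\infty$.
\end{corollary}

\begin{proof}
Let $(s,\chi,i,n)$ stand for the module $\OO/p^n\OO$ over the corresponding factor in Theorem
\ref{T:conductor}, where $p^\infty=0$. By Theorem \ref{T:curves}, normal forms are the $\Fr$--invariant
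isomorphism classes of finitely generated $\Lambda_\OO$--modules with $\pd\le1$. Projective dimension is
unchanged by the faithfully flat extension $\ZZ_p\to\OO$.

A module $N$ with invariant class has a bijective $\Fr$--semilinear endomorphism $\psi$ commuting with
$\Lambda$. By Lang's theorem, in the form \cite[A.1.2]{Fontaine}, we have
$N=N^{\psi=1}\otimes_{\ZZ_p}\OO$. So $N$ descends to $\ZZ_p$.

If $M\otimes\OO\cong M'\otimes\OO$, then an isomorphism is congruent modulo $p$ to a homomorphism defined over
an unramified extension of some finite degree $r$. This homomorphism is surjective, and hence an isomorphism.
Thus $M^r\cong M'^r$, and $M\cong M'$ by the Krull--Schmidt theorem.
\end{proof}

\section{Classification of actions}

The projective dimension of a finitely generated $\Lambda$--module is the supremum of the projective dimensions
of its completions at all primes.

\begin{theorem}\label{T:A}
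Let $p^2\nmid|G|$. The $p$--primary actions of $G$ correspond bijectively to the finite $\Fr$--invariant
multisets of triples $(\gamma,m,\lambda)$ and quadruples $(s,\chi,i,n)$ with $n<\infty$. Direct sums in $\KK^G$
correspond to unions.
\end{theorem}

\begin{proof}
If $A$ is $p$--primary, the completions of $F(A)$ at the other primes vanish. So $\pd F(A)\le1$ by Proposition
\ref{P:pd}. By Theorem \ref{T:known} and Proposition \ref{P:modules}, the $p$--primary actions correspond to the
finite $\Lambda\otimes\ZZ_p$--modules with $\pd\le1$. Now apply Corollary \ref{C:descent}.
\end{proof}

\begin{theorem}\label{T:B}
Let $|G|$ be square--free.
\begin{enumerate}
\item The functor $F$ gives a bijection between actions of finite type and finitely generated $\Lambda$--modules
with $\pd\le1$. In particular, such an action has a normal form at every prime, and a $K$--finite action is
uniquely a direct sum of $p$--primary ones for distinct primes $p$.
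\item A family of normal forms, with modules $M_p$, comes from an action if and only if almost all $M_p$ are
torsion free and there is a $\Lambda\otimes\QQ$--module $V$ with $M_p\otimes\QQ\cong V\otimes\QQ_p$ for all $p$.
\item Let $A$ be of finite type and $E=\End_\Lambda F(A)$. The actions with the same normal forms as $A$ correspond
bijectively to the isomorphism classes of locally free $E$--modules of rank one. There are finitely many of them.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Proposition \ref{P:pd} now applies at every prime. So the claim follows from Proposition \ref{P:modules} and
Corollary \ref{C:descent}.

(2) The conditions are clearly necessary. Conversely, choose a full $\Lambda$--lattice $V_0\subset V$. If
$p\nmid|G|$, then $\bS_p$ is empty, so a torsion free $M_p$ is determined by $M_p\otimes\QQ$. Hence
$M_p\cong V_0\otimes\ZZ_p$ for all $p$ not dividing some integer $n\ge1$. The fibre product of $V_0[1/n]$ and
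$\prod_{p\mid n}M_p$ over $\prod_{p\mid n}V\otimes\QQ_p$ is a finitely generated $\Lambda$--module with the
required completions.

(3) Put $M=F(A)$. The functors $\Hom_\Lambda(M,-)$ and $-\otimes_EM$ give mutually inverse bijections between the
modules with the same completions as $M$ and the locally free right $E$--modules of rank one. This is checked after
completion. A projective $E$--module is determined by its reduction modulo the largest nilpotent ideal. The quotient
of $E$ by this ideal is the product of a finite ring and an order in a semisimple $\QQ$--algebra. So finiteness
follows from the Jordan--Zassenhaus theorem \cite[\S26]{Reiner}.
\end{proof}

\section{The tame--wild dichotomy}

\begin{lemma}\label{L:wild}
Let $W$ be a group of order $p^2$. To each pair $\xi=(\xi_1,\xi_2)$ of $n\times n$ matrices over $\FF_p$ one can
attach a $\ZZ_pW$--module $M_\xi$ with $\pd M_\xi\le1$ and $|M_\xi|\le p^{4p^2n}$, in such a way that
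$M_\xi\cong M_{\xi'}$ only if $\xi$ and $\xi'$ are simultaneously conjugate.
\end{lemma}

\begin{proof}
The ring $R=\ZZ_pW$ is commutative and local. Let $\fm$ be its maximal ideal. If $W$ is cyclic, then $R$ is the
quotient of $\ZZ_p[[x]]$ by $(1+x)^{p^2}-1\in(p,x)^3$. Otherwise it is the quotient of $\ZZ_p[[x,y]]$ by two elements
of $(p,x,y)^2$. In both cases there are $f_0,f_1,f_2\in\fm^2$ which are linearly independent modulo $\fm^3$.

Lift $\xi_1,\xi_2$ to $\ZZ_p$. For $\mu\in\ZZ_p$ consider
$$
d_\mu=f_0+f_1\xi_1+f_2\xi_2+p^3\mu:\ R^n\longrightarrow R^n .
$$
Its determinant over $\ZZ_p$ is a product of $p^2n$ factors $p^3(\mu-z)$, with $z\in\overline\QQ_p$ independent of
$\mu$. Let $v$ be the valuation with $v(p)=1$. If $\mu_0\in\ZZ_p$ is a point nearest to $z$, then
$v(\mu-z)\le v(\mu-\mu_0)$. The mean of the right hand side over $\ZZ_p$ is $1/(p-1)\le1$. Hence
$v(\det d_\mu)\le4p^2n$ for some $\mu$. Let $M_\xi$ be the cokernel of this map $d=d_\mu$.

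The map $d$ is a minimal free resolution of $M_\xi$. So an isomorphism $M_\xi\cong M_{\xi'}$ gives invertible matrices
$u,u'$ over $R$ with $ud=d'u'$. Comparing the coefficients of $f_0,f_1,f_2$ modulo $\fm^3$, we get $\bar u=\bar u'$ and
$\bar u\xi_j=\xi'_j\bar u$ over $\FF_p$.
\end{proof}

\begin{theorem}\label{T:C}
If $|G|$ is square--free, then $a_G(N)$ is bounded by a polynomial in $N$. If $p^2$ divides $|G|$, then there is $c>0$
such that, for all large $N$, there are at least $N^{c\log N}$ actions which are $p$--primary and have size at most $N$.
\end{theorem}

\begin{proof}
\underline{Case 1}. Let $|G|$ be square--free. We count finite $\Lambda$--modules with $\pd\le1$.

An orbit of quadruples $(s,\chi,i,n)$ is determined by $(s,\chi,i)$ and by the order of its module. So at most $2|G|^2$
of these modules have a given order. Triples occur only for the finitely many primes dividing $|G|$. An orbit consisting
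of $r$ triples $(\gamma,m,\lambda)$ has $\lambda\in\FF_{p^r}$, and its module has order at least $p^{rm|\gamma|}$. There
are at most $2^{n+1}|\cH|$ curves with $|\gamma|\le n$.

Hence there is a constant $b$, independent of $p$, such that at most $b^n$ indecomposable modules have order $p^n$.
Summing over the compositions of $n$, we find at most $(2b)^n$ modules of order $p^n$. So at most $N^{\log_2(2b)}$ modules
have order $N$. The claim follows from Theorem \ref{T:B}(1) and the polynomial bound for $|F(A)|$ in terms of $\|A\|$.

\smallskip\noindent\underline{Case 2}. Let $W\le G$ have order $p^2$, and put $\widetilde M_\xi=\Ind_W^GM_\xi$. This is a
$\ZZ G$--module with $\pd\le1$, of order at most $p^{4n|G|}$. Since $\KK^G(C(G),C(G))\cong\ZZ G$, a projective resolution
of it is induced by a morphism $T_1\to T_0$ between summands of powers of $C(G)$. Let $A_\xi$ be the action corresponding
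to the cone. Then $K_0(A_\xi)\cong\widetilde M_\xi$ as $G$--modules.

For $H\le G$, the group $K^H_1(T_j)$ vanishes, $K^H_0(T_j)$ is torsion free, and the transfer $K_0(T_j)\to K_0^H(T_j)$ is
onto. The morphism $T_1\to T_0$ is invertible after inverting $p$. So $K_1^H(A_\xi)=0$, and $K_0^H(A_\xi)$ is a quotient
of $\widetilde M_\xi$. Thus $A_\xi$ is $p$--primary and $\|A_\xi\|\le p^{4n|G|^2}$.

There are at least $p^{n^2}$ conjugacy classes of pairs $\xi$. The module $M_\xi$ is a summand of the restriction of
$\widetilde M_\xi$ to $W$. By the Krull--Schmidt theorem, this restriction has at most $2^{4n|G|}$ summands up to
isomorphism. We have therefore found at least $p^{n^2}2^{-4n|G|}$ different actions of size at most $p^{4n|G|^2}$, for
every $n$.
\end{proof}

\section{Examples}

\begin{example}
Let $G=\ZZ/p\rtimes\ZZ/e$, where $e$ divides $p-1$ and $\ZZ/e$ acts faithfully. The group $Z_1=G$ has a single $p$--block,
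whose tree is a star with $e$ edges. The other groups $Z_s$ have order prime to $p$. So $\bS_p$ is a sphere with $e+2$
punctures, on which $\Fr$ acts trivially. Apart from the quadruples $(s,\chi,i,n)$, the indecomposable $p$--primary actions
are given by a closed curve on this surface and a power of a monic irreducible polynomial $f\ne x$ in $\FF_p[x]$.
\end{example}

\begin{example}
Let $G=S_3$. By the previous example, $\bS_3$ is a sphere with four punctures, and there is one pair $(s,\chi)$ of defect
zero. The surface $\bS_2$ is a sphere with three punctures, and there are two pairs of defect zero. For $p\ge5$ the surface
is empty and there are five such pairs. In all cases $\Fr$ acts trivially on the curves and on the pairs. This lists all
$K$--finite actions of $S_3$.
\end{example}

\begin{example}
Let $G=S_p$ with $p\ge5$ prime. At $p$ the only Brauer tree is the line formed by the $p$ hook characters. So $\bS_p$ is a
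sphere with $p+1$ punctures, and Theorem \ref{T:A} lists the $p$--primary actions. By Theorem \ref{T:C}, the classification
of the $2$--primary actions of the same group is wild.
\end{example}

\end{document}
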